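# The Price of Anarchy of the Uniform Price Auction Beyond Pure Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work studies the welfare lost to strategic bidding in the uniform price auction, for bidders who have submodular valuations and do not overbid. The price of anarchy (PoA) of pure Nash equilibria is known to be $2.1885\ldots$, while the best upper bound for mixed and Bayesian equilibria has been $3.1462\ldots$. We prove that with complete information the PoA of mixed, correlated and coarse correlated equilibria equals the pure value $2.1885\ldots$. With incomplete information and an arbitrary prior, we prove that the PoA lies between $2.252$ and $2.2551$. Hence randomization causes no further loss, whereas correlated private information does. Both upper bounds follow from one inequality, obtained by dividing each bidder's units into classes according to their role in the realized and optimal allocations.

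## I. Introduction

Treasury bills, emission permits and wholesale electricity are routinely traded in uniform price auctions. Each bidder submits a bid for every successive unit, the highest bids win, and all winners pay the same price per unit. A bid on one unit can raise the price of the others, so bidders have reason to understate their demand and equilibria can be inefficient [3].

This inefficiency is measured by the *price of anarchy* (PoA), the worst ratio of the optimal welfare to the welfare at an equilibrium [4], [5]. For submodular valuations, Markakis and Telelis [6] bound the PoA of pure equilibria in undominated strategies. Under the weaker assumption of no overbidding, Syrgkanis and Tardos [7] give a constant bound for Bayes–Nash equilibria. De Keijzer, Markakis, Schäfer and Telelis [8] improve it to $3.1462\ldots$ for independent priors. Birmpas, Markakis, Telelis and Tsikiridis [9] prove that the PoA of pure Nash equilibria is exactly $2.1885\ldots$.

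The argument for pure equilibria lets a bidder tailor its deviation to the bids of the others. This is unavailable once those bids are random. To the best of our knowledge, the PoA of every broader equilibrium concept has therefore remained between $2.1885$ and $3.1462$, even for mixed Nash equilibria with complete information.

Our approach to this gap has a parallel in networked resource allocation. Building on [2], Singh and Brown [1] partition agents into classes and record, for each class, how many agents use a resource only at equilibrium, only at the optimum, or at both. They weight the equilibrium conditions of each class separately, which reduces a PoA bound to an inequality on these configurations. We use similar bookkeeping for the *units* of a bidder, and we weight the possible deviations differently for different classes of units. How far this can be done depends on what the bidder knows. Auctions are not considered in [1], and none of its theorems is needed here.

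The contributions are the following: (i) the exact PoA, $2.1885\ldots$, of mixed, correlated and coarse correlated equilibria; (ii) an upper bound of $2.2551$ for Bayesian equilibria under any prior, independent or not; (iii) a Bayes–Nash lower bound of $2.252$ under a correlated prior, which is within $0.14\%$ of (ii) and strictly above (i).

Several ingredients come from earlier work. Shading a bid by a random factor with density proportional to $1/(1-\theta)$ is standard [7], [10], and is applied to this auction in [8]. Handling correlated priors through deviations that depend only on a bidder's own valuation is due to Lucier and Paes Leme [10]. The pure analysis of [9] already distinguishes bidders who win too many units from those who win too few, and the lower bound in (i) is theirs. What is new is the deviation with two shading levels, the unit-by-unit accounting that makes it effective against random bids, and the construction in (iii).

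## II. Problem Description

There are $k$ identical units and $n\ge2$ bidders. Write $[k]=\{1,\dots,k\}$. Bidder $i$ has a valuation $v_i:\{0,\dots,k\}\to\mathbb R_{\ge0}$ with $v_i(0)=0$ and marginal values $m_i(j)=v_i(j)-v_i(j-1)$. It submits marginal bids $b_i(1)\ge\dots\ge b_i(k)\ge0$.

The $k$ highest marginal bids win, with ties broken arbitrarily. The price $p$ is the highest losing bid. If bidder $i$ wins $x_i$ units under the profile $\mathbf b$, its utility and the welfare are
$$u_i(\mathbf b)=v_i(x_i)-x_ip,\qquad W(\mathbf b)=\sum_i v_i(x_i).$$
An *allocation* is a vector $\mathbf o$ of nonnegative integers summing to $k$, and $\mathrm{OPT}=\max_{\mathbf o}\sum_iv_i(o_i)$. As in [8], [9], we assume throughout:

**A.1** (Submodularity) $m_i(1)\ge\dots\ge m_i(k)\ge0$.

**A.2** (No overbidding) $\sum_{j\le s}b_i(j)\le v_i(s)$ for all $s\in[k]$.

Without an assumption such as **A.2**, the PoA is unbounded already for $k=1$.

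### A. Equilibria

**Definition 1 (Bayesian equilibrium).** A joint distribution of valuations $\mathbf v$ and bids $\mathbf b$ satisfying **A.1**–**A.2**, with $\mathbb E[\mathrm{OPT}]<\infty$, is a *Bayesian equilibrium* if
$$\mathbb E[u_i(\mathbf b)]\ge\mathbb E[u_i(d(v_i),\mathbf b_{-i})]\tag{1}$$
for every bidder $i$ and every measurable map $d$ from valuations to bids satisfying **A.2**. When $\mathbf v$ is deterministic, it is a *coarse correlated equilibrium* (CCE).

Every Bayes–Nash equilibrium without overbidding is a Bayesian equilibrium, whatever the prior. With complete information, pure, mixed and correlated equilibria without overbidding are all CCE.

### B. Price of Anarchy

The PoA of a family of equilibria is the supremum of $\mathbb E[\mathrm{OPT}]/\mathbb E[W(\mathbf b)]$ over the family and over all $n$ and $k$.

Two constants appear in the results. Let $L_1$ and $L_2$ be the positive solutions of
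$$L_1=2-e^{-L_1},\qquad L_2=2(1-e^{-L_2}),\tag{2}$$
so that $L_1\approx1.84141$ and $L_2\approx1.59362$. Define
$$\rho_1=\frac{L_1}{L_1-1}\approx2.1885,\qquad\rho_2=1+\frac2{L_2}\approx2.2550.$$

**Remark:** The upper bounds use only deviations that satisfy **A.2**, and the equilibria in the lower bounds withstand all deviations. The results therefore hold whether **A.2** is read as a restriction on the strategies or as a property of the equilibrium.

## III. Complete Information

We begin with commonly known valuations. The following theorem (proof in Appendix B) extends the bound of [9] from pure equilibria to all CCE.

**Theorem 1.** *For the uniform price auction with complete information,*

1. *every CCE satisfies $\mathrm{OPT}\le\rho_1\,\mathbb E[W(\mathbf b)]$;*
2. *the PoA of pure, mixed, correlated and coarse correlated equilibria equals $\rho_1$.*

Thus neither private randomization nor a correlating device produces a worse guarantee than the worst pure equilibrium.

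**Remark 1.** The proof also covers repeated play. Suppose the bids satisfy **A.2** in every round, and each bidder has average regret at most $\varepsilon$ against fixed bids satisfying **A.2**. Averaging inequality (5) below over the rounds shows that the average welfare is at least $\mathrm{OPT}/\rho_1-n\varepsilon$.

## IV. Incomplete Information

The deviation behind Theorem 1 uses the number of units that the bidder receives in an optimal allocation. With private valuations the bidder may not know this number.

### A. An Upper Bound for Every Prior

The next theorem (proof in Appendix B) shows that the lack of this information costs little.

**Theorem 2.** *Every Bayesian equilibrium satisfies $\mathbb E[\mathrm{OPT}]\le\rho_2\,\mathbb E[W(\mathbf b)]$.*

This improves the constant $3.1462$ of [8] and does not require independent valuations.

### B. A Lower Bound for Correlated Priors

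Almost all of the difference between $\rho_1$ and $\rho_2$ is unavoidable (proof in Appendix B).

**Theorem 3.** *The PoA of pure Bayes–Nash equilibria under finitely supported correlated priors is at least*
$$\frac{44/5+L_1-3\ln5}{29/5-2\ln5}>2.252.$$

In the construction, a bidder cannot tell whether it has the highest value per unit or is one of many bidders with the lowest winning bid. Asking for a second unit can be very profitable in the first case, but only raises the price in the second. The two effects cancel, and the bidder asks for a single unit.

## V. Arbitrary Bid Profiles

Theorems 1 and 2 follow from an inequality that holds at every bid profile, whether or not it is an equilibrium.

### A. Classes of Units

Fix valuations, a profile $\mathbf b$ with allocation $\mathbf x$ and price $p$, and a target allocation $\mathbf o$. The *common*, *excess* and *missing* units of bidder $i$ are
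$$\mathcal C_i=\{j\in[k]:j\le\min(x_i,o_i)\},\quad\mathcal X_i=\{j:o_i<j\le x_i\},\quad\mathcal M_i=\{j:x_i<j\le o_i\}.$$
Their sizes play the role of the action configurations of [1].

Let $\beta_i(1)\le\dots\le\beta_i(k)$ be the $k$ highest marginal bids of the other bidders. Let $\bar v_i=v_i(x_i)/x_i$, with $\bar v_i=0$ if $x_i=0$.

For $r$ uniform on $[0,1]$ and $L\ge1$, define the shading factor $\Theta_L=1-e^{-Lr}$. Its mean is
$$g(L)=1-\frac{1-e^{-L}}L.$$
Given $L\ge L'\ge1$, the deviation of bidder $i$ is
$$d_i(j)=\begin{cases}\Theta_L\,m_i(j),&j\le o_i,\\ \Theta_{L'}\,m_i(j),&j>o_i,\end{cases}\tag{3}$$
with the same $r$ in both cases. Since $\Theta_{L'}\le\Theta_L\le1$, this bid is nonincreasing and satisfies **A.2**.

**Table I. Summary of notation**

| Symbol | Description |
|---|---|
| $x_i$, $o_i$ | Units of bidder $i$ in the realized and target allocations |
| $\mathcal C_i,\mathcal X_i,\mathcal M_i$ | Common, excess and missing units |
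| $\beta_i(j)$ | Bid that $i$ must beat to win a $j$-th unit |
| $\bar v_i$ | Average value of the units won by $i$ |
| $\Theta_L$, $g(L)$ | Shading factor and its mean |
| $\lambda$ | Multiplier on the equilibrium conditions |
| $\kappa$ | Factor at which each won unit is charged |

### B. An Inequality for Every Profile

The proof of the following theorem is in Appendix A.

**Theorem 4.** *Let $L\ge L'\ge1$, $\kappa=1/(1-e^{-L})$ and $\lambda=\kappa L$. Suppose that*
$$\lambda-1\le\kappa\qquad\text{and}\qquad\lambda\,g(L')\le1.\tag{4}$$
*Then, for all valuations and bids satisfying **A.1**–**A.2** and every allocation $\mathbf o$,*
$$\lambda\sum_i\mathbb E_r\big[u_i(d_i,\mathbf b_{-i})-u_i(\mathbf b)\big]\ \ge\ \sum_iv_i(o_i)-(1+\kappa)W(\mathbf b).\tag{5}$$

Each class of units contributes one requirement. The missing units fix $\lambda=\kappa L$, the common units give the first condition in (4), and the excess units give the second.

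**Remark 2.** A won unit can obstruct the deviations in two ways. Its owner may pay more for it or lose it when deviating, and its bid may block another bidder. Standard smoothness arguments charge every won unit for both effects. In (5), a common unit is charged only for the first. An excess unit is charged only for the second, because its first effect is offset by its value, which the target allocation gives up.

## VI. Conclusions

With complete information, the PoA of the uniform price auction is $\rho_1\approx2.1885$ for every equilibrium concept from pure Nash to coarse correlated. With arbitrary priors it lies in $(2.252,\,2.2551)$.

We have not determined the exact Bayesian value. For independent priors in particular, the results leave the interval $[\rho_1,\rho_2]$, since the construction of Theorem 3 relies on correlation. It would also be interesting to apply the same accounting to subadditive valuations, and to the format in which each bidder submits only one price and one quantity.

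## Appendix A. Proofs of Section V

We use the following facts about the auction. If bidder $i$ wins $t$ units, the winning bids of the others are $\beta_i(t+1),\dots,\beta_i(k)$. The price is at most every winning bid and at least every losing bid.

**Proof of Theorem 4.** Fix a bidder and omit its index. By Lemma 1 (presented next),
$$u(d,\mathbf b_{-i})-u(\mathbf b)\ \ge\ \sum_{j\in\mathcal M}(1-\Theta_L)m(j)\,\mathbb 1_{\{\Theta_Lm(j)>\beta(j)\}}-\sum_{j=1}^x\ell_j,\tag{6}$$
where
$$\ell_j=(d(x)-p)^++(m(j)-p)^+\,\mathbb 1_{\{d(j)\le p\}}.$$
We take expectations over $r$, multiply by $\lambda$, and treat the three classes separately.

*Missing units.* By Lemma 2(1), the term of $j\in\mathcal M$ contributes at least
$$\frac\lambda L\big((1-e^{-L})m(j)-\beta(j)\big)=m(j)-\kappa\beta(j).$$

*Excess units.* If $j\in\mathcal X$, then $x>o$. Hence $d(j)=\Theta_{L'}m(j)$ and $d(x)\le\Theta_{L'}m(j)$. Lemma 2(2) and (4) give
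$$\lambda\,\mathbb E_r[\ell_j]\le\lambda g(L')m(j)\le m(j).$$

*Common units.* If $j\in\mathcal C$, then $d(j)=\Theta_Lm(j)$. By **A.1**, $d(x)\le\Theta_Lm(x)\le\Theta_L\bar v$. Lemma 2(3) gives
$$\lambda\,\mathbb E_r[\ell_j]\le\lambda\,\mathbb E_r[(\Theta_L\bar v-p)^+]+\kappa p.\tag{7}$$
By **A.2**, $p\le b(x)\le\frac1x\sum_{j'\le x}b(j')\le\bar v$. The right side of (7) is convex in $p$. It equals $\lambda g(L)\bar v=(\lambda-1)\bar v$ at $p=0$, and $\kappa\bar v$ at $p=\bar v$. By (4), it is therefore at most $\kappa\bar v$.

Now note that $\sum_{j\in\mathcal M}m(j)-\sum_{j\in\mathcal X}m(j)=v(o)-v(x)$. Summing the three estimates over all bidders, the left side of (5) is at least
$$\sum_iv_i(o_i)-W(\mathbf b)-\kappa\sum_i\sum_{j\in\mathcal M_i}\beta_i(j)-\kappa\sum_i|\mathcal C_i|\,\bar v_i.$$
By Lemma 3, the double sum is at most $\sum_i|\mathcal X_i|\bar v_i$. Since $(|\mathcal C_i|+|\mathcal X_i|)\bar v_i=v_i(x_i)$, inequality (5) follows. ∎

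**Lemma 1.** *Inequality (6) holds for every $r\in[0,1]$.*

**Proof.** Suppose the deviation wins $t$ units at price $p'$. If $j>t$, then $d(j)$ loses and $\beta(j)$ wins, so $d(j)\le\beta(j)$. Hence every $j\in\mathcal M$ with $\Theta_Lm(j)>\beta(j)$ satisfies $x<j\le t$.

*Case $t\ge x$.* If $t=0$, both sides of (6) are zero, so let $t\ge1$. Set $\vartheta=\Theta_L$ if $x\le o$, and $\vartheta=\Theta_{L'}$ otherwise. Then $p'\le d(t)\le\vartheta m(t)$ and $\vartheta\,x\,m(x)=x\,d(x)$, where both products are read as zero if $x=0$. By **A.1**,
$$t\,m(t)\le x\,m(x)+\sum_{x<j\le t}m(j).$$
Therefore
$$v(t)-tp'\ \ge\ v(x)-x\,d(x)+(1-\vartheta)\sum_{x<j\le t}m(j).$$
Subtract $u(\mathbf b)=v(x)-xp$, and note that $\vartheta=\Theta_L$ whenever $\mathcal M\ne\emptyset$. This gives (6).

*Case $t<x$.* The first sum in (6) is zero. The bid $\beta(t+1)$ wins after the deviation, and $\beta(x)$ loses under $\mathbf b$. Hence
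$$p'\le\beta(t+1)\le\beta(x)\le p.$$
For $t<j\le x$ the bid $d(j)$ loses, so $d(j)\le p'\le p$. Thus
$$u(d,\mathbf b_{-i})-u(\mathbf b)\ \ge\ -\sum_{t<j\le x}(m(j)-p)\ \ge\ -\sum_{j=1}^x(m(j)-p)^+\,\mathbb 1_{\{d(j)\le p\}},$$
which gives (6). ∎

**Lemma 2.** *Let $L\ge1$, $\Theta=\Theta_L$ and $m,p\ge0$. Then*

1. $\mathbb E\big[(1-\Theta)m\,\mathbb 1_{\{\Theta m>p\}}\big]\ge\big((1-e^{-L})m-p\big)/L$;
2. $\mathbb E[(\Theta m-p)^+]+(m-p)^+\Pr(\Theta m\le p)\le g(L)\,m$;
3. $(m-p)^+\Pr(\Theta m\le p)\le p/L$.

**Proof.** All three claims are immediate if $m\le p$. Let $m>p$ and $y=p/m\in[0,1)$. The variable $\Theta$ has density $1/(L(1-\theta))$ on $[0,1-e^{-L}]$. Its distribution function is
$$F(y)=\min\Big\{1,\ \frac1L\ln\frac1{1-y}\Big\}.$$

For part 1, the left side equals $\frac mL(1-e^{-L}-y)^+$.

For part 2, write $(\Theta-y)^+=\Theta-\min(\Theta,y)$. It suffices to prove
$$(1-y)F(y)\le\int_0^y(1-F(z))\,dz.$$
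Both sides are continuous and vanish at $0$. The right side has derivative $1-F(y)$. The left side has derivative $1/L-F(y)$ for $y<1-e^{-L}$, and derivative $-1$ for $y>1-e^{-L}$. The claim follows since $L\ge1$.

Part 3 follows from $(1-y)\ln\frac1{1-y}\le y$. ∎

**Lemma 3.** $\displaystyle\sum_i\sum_{j\in\mathcal M_i}\beta_i(j)\le\sum_i|\mathcal X_i|\,\bar v_i.$

**Proof.** Both allocations sum to $k$, so $D:=\sum_i|\mathcal M_i|=\sum_i|\mathcal X_i|$. There is nothing to prove if $D=0$. Let $e_1\le\dots\le e_D$ be the bids $b_h(j)$ with $j\in\mathcal X_h$, over all bidders $h$. All of them win.

A bidder $i$ with $\mathcal M_i\ne\emptyset$ has no excess unit, so $e_1,\dots,e_D$ are winning bids of other bidders. Since $\beta_i(x_i+l)$ is the $l$-th lowest such bid, $\beta_i(x_i+l)\le e_l$ for $l\le|\mathcal M_i|$. Hence
$$\sum_{j\in\mathcal M_i}\beta_i(j)\le\sum_{l\le|\mathcal M_i|}e_l\le\frac{|\mathcal M_i|}D\sum_{l=1}^De_l.$$
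Summing over $i$ bounds the left side of the lemma by $\sum_le_l$.

Finally, the excess bids of $h$ are its $|\mathcal X_h|$ lowest winning bids. By **A.2**, the average of its winning bids is at most $\bar v_h$. Its excess bids therefore sum to at most $|\mathcal X_h|\bar v_h$. ∎

## Appendix B. Remaining Proofs

**Proof of Theorem 1.** Take $L=L_1$ and $L'=1$. By (2), $1-e^{-L_1}=L_1-1$. Hence $\kappa=1/(L_1-1)$ and $\lambda=1+\kappa=\rho_1$. Also $\lambda g(1)=\rho_1/e<1$, so (4) holds.

Let $\mathbf o$ be optimal. For each $r$, the deviation (3) is a fixed bid satisfying **A.2**. By (1), the left side of (5) has nonpositive expectation under any CCE. This proves part 1.

For part 2, we reproduce the lower bound of [9]. Fix $s\in[k-1]$ and let $B=\sum_{l=1}^{k-s}\frac l{s+l}$.

- Bidder 1 has $v_1(j)=j$ and bids $1$ on each of $s$ units.
- Bidder 2 has $v_2(j)=B$ for all $j\ge1$. It submits the bids $\frac l{s+l}$, $l\in[k-s]$, in decreasing order.

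All other bids are zero. The profile satisfies **A.2** and has price zero, so bidder 2 has its highest possible utility. If bidder 1 wins $s+l$ units with $l\ge1$, the price is at least $\frac l{s+l}$ and its utility is at most $s$. The profile is therefore a pure Nash equilibrium.

Its welfare is $s+B$, while $\mathrm{OPT}\ge k-1+B$. Let $k\to\infty$ with $s/k\to y:=e^{-L_1}=2-L_1$. Then $B/k\to1-y+y\ln y$, and
$$\frac{k-1+B}{s+B}\to\frac{2-y+y\ln y}{1+y\ln y}=\frac{L_1(L_1-1)}{(L_1-1)^2}=\rho_1.\qquad∎$$

**Proof of Theorem 2.** Take $L=L'=L_2$. By (2), $\kappa=2/L_2>1$ and $\lambda=2$. Then $\lambda g(L')=\lambda-1=1\le\kappa$, so (4) holds.

The deviation (3) is now $d_i(j)=\Theta_{L_2}m_i(j)$. It depends only on $v_i$ and $r$, and not on $\mathbf o$. Apply (5) to each realization $(\mathbf v,\mathbf b)$, with $\mathbf o$ optimal for $\mathbf v$, and take expectations. The left side is nonpositive by (1), and $1+\kappa=\rho_2$. ∎

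**Proof of Theorem 3.** We fix the parameters, describe the prior and the strategies, verify the equilibrium, and compute the ratio.

*Parameters.* Fix $\tau\in(L_1-1,1)$, and let $U(w)=\min\{1/5,\,1-w\}$. For a real $q>1$ and a positive integer $T$, define
$$\mathcal W=\{q^{-1},\dots,q^{-T}\}\cap(0,\tau],\qquad\mu(w)=\frac{(1-1/q)\,w}{U(w)}.$$
Summing a geometric series gives
$$\sum_{w\in\mathcal W,\ w\le\theta}\mu(w)U(w)\le\min\{\theta,1\}\qquad\text{for all }\theta\ge0.\tag{8}$$

For $w\in\mathcal W$ and $l\in[k-1]$, let
$$\gamma_l(w)=\max\Big\{w,\ 1-\frac k{5l}\Big\},$$
which is nondecreasing in $l$. Let $c(w)$ be the number of indices $l$ with $\gamma_l(w)=w$, and let $S(w)=\sum_{l>c(w)}\gamma_l(w)$. As $k\to\infty$,
$$\frac{c(w)}k\to G(w):=\frac{U(w)}{1-w},\qquad\frac{S(w)}k\to\int_{G(w)}^1\Big(1-\frac1{5t}\Big)dt.$$

Next let $q\downarrow1$ with $q^{-T}\to0$. Sums weighted by $\mu$ are Riemann sums for the measure $dw/U(w)$ on $[0,\tau]$. Since $\tau>4/5$, we obtain
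$$\sum_w\mu(w)\to I_1:=4+\ln\frac1{5(1-\tau)},$$
$$\sum_w\mu(w)\frac{w\,c(w)}k\to I_2:=\int_0^\tau\frac{w\,dw}{1-w}=\ln\frac1{1-\tau}-\tau,$$
$$\sum_w\mu(w)\frac{S(w)}k\to I_3:=\int_0^{4/5}\frac{z^2\,dz}{(1-z)^2}=\frac{24}5-2\ln5.$$
For the last limit, substitute $z=1-1/(5t)$ and exchange the order of integration.

By (2), $I_2=1$ at $\tau=L_1-1$. Hence $I_2>1$ for our $\tau$. We may therefore choose $q$, $T$ and $k$ so that the three sums are arbitrarily close to their limits and
$$\sum_w\mu(w)\frac{w\,c(w)}k\ge1.\tag{9}$$

*Prior.* There are $k$ *linear* bidders, and one *blocking* bidder for each $w\in\mathcal W$. A linear bidder of value $h$ has valuation $v(j)=hj$. Fix an integer $R>T$. Nature draws one of the following states, with probability proportional to its weight.

- State $(H,w)$, for $H\in\{q,\dots,q^R\}$ and $w\in\mathcal W$, has weight $\mu(w)/H$. A uniformly random linear bidder, the *leader*, has value $H$. A uniformly random set of $c(w)$ other linear bidders, the *followers*, have value $wH$. Blocking bidder $w$ has $v(j)=HS(w)$ for all $j\ge1$. All remaining bidders have zero valuations.
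- State $(h)$, for $h\in\{q^{R-T+1},\dots,q^R\}$, has weight $1/h$. All $k$ linear bidders are followers of value $h$, and the blocking bidders have zero valuations.

*Strategies.* A linear bidder of value $h$ bids $(h,0,\dots,0)$. Blocking bidder $w$, when its value $HS(w)$ is positive, submits the bids $H\gamma_l(w)$ for $l>c(w)$ in decreasing order, followed by zeros. A bidder with zero valuation bids zero.

Each bid depends only on the bidder's own valuation and satisfies **A.2**. Every state has exactly $k$ positive marginal bids, so the price is zero.

*Equilibrium.* Blocking bidders and bidders with zero valuation already have their highest possible utility. Consider a linear bidder of value $h=q^a$, whose utility is $h$ in every state in which it has this value. Suppose it deviates to an arbitrary bid whose second entry is $\theta h$.

As a follower, it faces $k-1$ bids that are all at least $h$. If it wins two or more units, the price is at least $h$. If it wins exactly one, the price is at least $\theta h$. If it wins none, its utility is zero. In every case it loses at least $h\min\{\theta,1\}$.

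As the leader in state $(h,w)$, it faces the bids $h\gamma_l(w)$, $l\in[k-1]$. It can gain only by winning $l+1\ge2$ units. This requires $\theta\ge w$, and the price is then at least $h\gamma_l(w)$. Its gain is at most
$$l\,h\,(1-\gamma_l(w))\le h\min\{l(1-w),\,k/5\}\le k\,h\,U(w).$$

It is the leader in state $(h,w)$ with weight $\mu(w)/(hk)$ if $1\le a\le R$, and it is never the leader otherwise. By (8), its total weighted gain is at most $\min\{\theta,1\}$. It remains to show that its total weighted loss is at least this much when $1\le a\le R$.

- If $a\le R-T$, then for every $w\in\mathcal W$ it is a follower in state $(h/w,w)$ with weight $\mu(w)\frac wh\frac{c(w)}k$. By (9), its total weighted loss is at least $\min\{\theta,1\}$.
- If $a>R-T$, it is a follower in state $(h)$ with weight $1/h$, which gives the same bound.

Hence the strategies form a Bayes–Nash equilibrium.

*Ratio.* In state $(H,w)$, the welfare is $H(1+w\,c(w)+S(w))$. Giving $k-1$ units to the leader and one to blocking bidder $w$ yields $H(k-1+S(w))$. In state $(h)$, the welfare is $kh$. Therefore
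$$\frac{\mathbb E[\mathrm{OPT}]}{\mathbb E[W]}\ \ge\ \frac{R\sum_w\mu(w)\,(k-1+S(w))}{R\sum_w\mu(w)\,(1+w\,c(w)+S(w))+Tk}.$$
Let $R\to\infty$, and then pass to the limits above. The right side tends to $(I_1+I_3)/(I_2+I_3)$.

Finally let $\tau\downarrow L_1-1$. Then $1-\tau\to e^{-L_1}$, so $I_1\to4+L_1-\ln5$ and $I_2\to1$. The limiting ratio is
$$\frac{44/5+L_1-3\ln5}{29/5-2\ln5}=2.2521\ldots\qquad∎$$
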